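\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
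\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rn}{\rho^{(n)}}
\newcommand{\sn}{\sigma^{(n)}}
\newcommand{\On}{\Omega^{(n)}}
\newcommand{\Hn}{\cH^{(n)}}
\newcommand{\Sn}{\cS^{(n)}}
\newcommand{\Xn}{X^{(n)}}
\newcommand{\Rn}{R^{(n)}}
\newcommand{\vn}{v^{(n)}}

\begin{document}

\title{A quantum Le Cam third lemma in trace norm and the equivalence of weak and strong quantum local asymptotic normality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum Le Cam third lemma of Fujiwara and Yamagata gives the limiting distribution of a list of observables under contiguous alternatives. We strengthen it to convergence in trace norm through quantum channels, and find a necessary and sufficient condition for channels to exist in both directions. It follows that a sequence of models is locally asymptotically normal in the strong sense, pointwise in the local parameter, if and only if it is so in the weak sense and is $D$-extendible. We also find the strong limit of i.i.d.\ models under differentiability in quadratic mean, with no assumption on spectrum, rank or dimension, and show that weak convergence in the sense of Gu\c{t}\u{a} and Jen\v{c}ov\'a implies strong convergence exactly when the limiting algebra is injective.
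\end{abstract}

\section{Introduction}

Asymptotic quantum statistics takes its pattern from Le Cam's theory of limit experiments, so we begin with what the classical theory provides \cite{LeCam,Vaart}. A sequence of models $\{P^{(n)}_\theta\mid\theta\in\Theta\subset\R^d\}$ is locally asymptotically normal (LAN) at $\theta_0$ when
\begin{equation}\label{eq:cLAN}
\log\frac{dP^{(n)}_{\theta_0+h/\sqrt n}}{dP^{(n)}_{\theta_0}}
=h^j\Delta^{(n)}_j-\frac12h^\top Jh+o_{P^{(n)}_{\theta_0}}(1)
\end{equation}
and $\Delta^{(n)}$ converges in law to $N(0,J)$ under $P^{(n)}_{\theta_0}$. Repeated indices are summed. Two conclusions are drawn from \eqref{eq:cLAN}. The weak one is Le Cam's third lemma, which identifies the limit laws of statistics under $P^{(n)}_{\theta_0+h/\sqrt n}$. The strong one is that Markov kernels, not depending on $h$, carry $P^{(n)}_{\theta_0+h/\sqrt n}$ to $N(Jh,J)$ and back with an error that vanishes in total variation. The strong conclusion needs no further hypothesis, and it implies \eqref{eq:cLAN} in turn.

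In the quantum domain the two conclusions have been studied separately. The strong one was obtained by Gu\c{t}\u{a} and Kahn \cite{GK,KG} for i.i.d.\ models around a faithful finite dimensional state with simple spectrum. They constructed channels $\Gamma_n$ and $\Gamma_n'$ such that
\[
\bigl\|\Gamma_n(\rho_{\theta_0+h/\sqrt n}^{\otimes n})-\phi_h\bigr\|_1\to0,
\qquad
\bigl\|\Gamma_n'(\phi_h)-\rho_{\theta_0+h/\sqrt n}^{\otimes n}\bigr\|_1\to0,
\]
where $\{\phi_h\}$ is a quantum Gaussian shift model. Later results of this kind cover pure state models \cite{GKiukas,BGN}, models of constant lower rank \cite{LN}, and finite dimensional unitary models \cite{YT}. Each uses the particular structure of its model. Gu\c{t}\u{a} and Jen\v{c}ov\'a \cite{GJ} introduced a general notion of weak convergence based on Connes cocycles. They showed that for finite parameter sets it agrees with strong convergence under additional assumptions.

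A quantum analogue of \eqref{eq:cLAN}, called weak q-LAN, was proposed by Yamagata, Fujiwara and Gill \cite{YFG}. Fujiwara and Yamagata \cite{FY} based it on a noncommutative Lebesgue decomposition and proved a quantum third lemma \cite[Theorems 6.1 and 6.2]{FY}. This theory applies to non-i.i.d.\ models and to degenerate states, but it yields only the convergence of quasi-characteristic functions. The same authors later introduced a condition called $D$-extendibility \cite{FY2}. Under it, the limit laws of any sequence of measurements are realized by a measurement on a Gaussian shift model. To our knowledge this representation theorem is the strongest general consequence of weak q-LAN known so far; see \cite{KLY} for a recent application. It concerns procedures with classical outcomes and gives no channels between the models.

This paper has three aims. The first is a third lemma whose conclusion holds in trace norm (Theorem \ref{thm:third} and Corollary \ref{cor:FY}). It rests on a necessary and sufficient condition for strong convergence to an arbitrary, not necessarily Gaussian, limit (Theorem \ref{thm:criterion}). The second is to settle the relation between the two forms of q-LAN. Theorem \ref{thm:equiv} shows that
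\[
\text{strong q-LAN}\iff\text{weak q-LAN and $D$-extendibility}.
\]
The third is to remove the restrictions in two earlier results. We obtain the strong limit of i.i.d.\ models of any spectrum, rank and dimension; it contains a Poisson factor when the singular part is not negligible (Theorem \ref{thm:iid}). We also determine exactly when weak convergence in the sense of \cite{GJ} implies strong convergence (Theorem \ref{thm:cocycle}), and show that it need not do so even for a model with two states.

Section \ref{sec:conv} defines the modes of convergence. Section \ref{sec:channels} constructs the channels, and Section \ref{sec:criterion} proves the criterion for strong convergence. The third lemma is proved in Section \ref{sec:third} and applied in Section \ref{sec:appl}. Section \ref{sec:concl} says what is left open. The appendices contain a summary of quantum Gaussian states, the facts (F1)--(F5) on von Neumann algebras that we quote, and the longer proofs.

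\section{Convergence of quantum statistical models}\label{sec:conv}

Let $\Sn=\{\rn_h\mid h\in H\}$ be families of density operators on separable Hilbert spaces $\Hn$. Let $\cS=\{\phi_h\mid h\in H\}$ be a family of normal states on a von Neumann algebra $\cM$ with separable predual $\cM_*$. The index set $H$ is arbitrary. We identify a density operator $\rho$ with the functional $A\mapsto\Tr\rho A$, whose norm is the trace norm. Channels are written in the Heisenberg picture, as normal unital completely positive (u.c.p.) maps.

We use the standard Hilbert space $L^2(\cM)$, on which $\cM$ acts from the left and from the right; see (F1). Each normal state $\varphi$ has a canonical vector $\Omega_\varphi\in L^2(\cM)$. For $\cM=B(\cH)$ this is the space of Hilbert--Schmidt operators, and $\Omega_\rho=\sqrt\rho$. We write
\[
\Omega_h:=\Omega_{\phi_h},\qquad \On_h:=(\rn_h)^{1/2}.
\]
Inner products are linear in the second argument.

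\begin{defn}\label{def:strong}
Normal u.c.p.\ maps $\beta_n:\cM\to B(\Hn)$ are \emph{forward channels} if
\[
\|\rn_h\circ\beta_n-\phi_h\|\to0\qquad(h\in H).
\]
Normal u.c.p.\ maps $\alpha_n:B(\Hn)\to\cM$ are \emph{backward channels} if
\[
\|\phi_h\circ\alpha_n-\rn_h\|\to0\qquad(h\in H).
\]
When both exist, $\Sn$ \emph{converges strongly} to $\cS$.
\end{defn}

\begin{rem}\label{rem:uniform}
For finite $H$ this is convergence in the quantum Le Cam distance. Suppose that $H=\R^d$, that $h\mapsto\phi_h$ is norm continuous, and that $\|\rn_{h_n}-\rn_h\|\to0$ whenever $h_n\to h$. Since channels are contractions, both limits are then uniform on compact sets, and hence on balls whose radii grow slowly enough.
\end{rem}

\begin{defn}\label{def:coord}
A \emph{coordinate system} consists of a unital $C^*$-algebra $\cA$ and unital $*$-homomorphisms $\pi_n:\cA\to B(\Hn)$ and $\pi:\cA\to\cM$, with $\pi(\cA)$ weakly dense in $\cM$. In a given coordinate system, $\Sn$ \emph{converges in distribution} to $\cS$ if
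\[
\Tr\rn_h\pi_n(a)\to\phi_h(\pi(a))\qquad(a\in\cA,\ h\in H).
\]
It \emph{converges two-sidedly} if
\begin{equation}\label{eq:twosided}
\Tr\On_h\pi_n(a)\On_k\pi_n(b)\to\ip{\Omega_h}{\pi(a)\Omega_k\pi(b)}\qquad(a,b\in\cA,\ h,k\in H).
\end{equation}
When \eqref{eq:twosided} holds for a model with a single state $\rn$, we call the coordinate system \emph{asymptotically $D$-invariant} under $\rn$.
\end{defn}

Families of unitaries in $B(\Hn)$ and in $\cM$, with a common set of labels, define maps $\pi_n$ and $\pi$ on the full $C^*$-algebra of the free group on the labels. It suffices to test the conditions above on words. In particular, a list $\Xn=(\Xn_1,\dots,\Xn_r)$ of observables and a limiting list $X$ that generates $\cM$ define a coordinate system through the unitaries
\[
e^{\ii\Xn(\xi)},\qquad e^{\ii X(\xi)}\qquad\bigl(\xi\in\R^r,\ X(\xi):=\xi^jX_j\bigr).
\]
Convergence in distribution then has the meaning of \cite[Definition 5.1]{FY}. For a Gaussian limit, asymptotic $D$-invariance has the meaning of \cite[Definition 2.2]{FY2}; this is checked in Appendix \ref{app:gauss}.

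Convergence in distribution does not determine a strong limit.

\begin{example}\label{ex:qubit}
Let $\sigma_x$ be the first Pauli matrix and put $R_\theta=e^{\theta\sigma_x/2}/\sqrt{\cosh\theta}$. Consider $\rho_\theta=R_\theta\rho R_\theta$, where $\rho$ is either $I/2$ or $|0\rangle\langle0|$; the second model is \cite[Example 2.1]{FY2}. In both cases the normalized sum of the $\sigma_x$ converges in law to $N(h,1)$ under $\rn_h=\rho_{h/\sqrt n}^{\otimes n}$. However, $\Tr\On_0\On_h$ tends to $e^{-h^2/8}$ in the first case and to $e^{-h^2/4}$ in the second. By (F1) and (F3), this quantity converges whenever $\Sn$ converges strongly. A sequence that alternates between the two models therefore has no strong limit.
\end{example}

\section{Construction of channels}\label{sec:channels}

\subsection{Forward channels}

Forward channels come from the finite rank approximations that characterize injective von Neumann algebras (F2). All algebras of type I are injective, among them those of Gaussian models with finitely many modes.

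\begin{lem}\label{lem:kappa}
Let $\cM$ be injective, and let $\pi:\cA\to\cM$ be a unital $*$-homomorphism with weakly dense range. There are u.c.p.\ maps $\kappa_m:\cM\to\cA$, each a finite sum $\sum_lg_l(\cdot)a_l$ with $g_l\in\cM_*$ and $a_l\in\cA$, such that
\[
\|f\circ\pi\circ\kappa_m-f\|\to0\qquad(f\in\cM_*).
\]
\end{lem}

\begin{proof}
The u.c.p.\ maps of the stated form make up a convex set $\mathcal C$. Let $\gamma_1:\cM\to M_N(\C)$ be normal u.c.p.\ and let $\gamma_2:M_N(\C)\to\cM$ be u.c.p. Factoring the Choi matrix of $\gamma_2$ gives $\gamma_2(y)=c^*(I_N\otimes y)c$, where $c$ is a column with entries in $\cM$ and $c^*c=I$. By the Kaplansky density theorem, $c$ is a strong limit of columns $\pi(c')$, where $c'$ has entries in $\cA$ and $\|c'\|\le1$. The maps
\[
\gamma_2'(y)=c'^*(I_N\otimes y)c'+y_{11}(I-c'^*c')
\]
are u.c.p., and $\pi\circ\gamma_2'\to\gamma_2$ pointwise ultraweakly. Also $\gamma_2'\circ\gamma_1\in\mathcal C$. By (F2), the identity of $\cM$ therefore lies in the point-ultraweak closure of $\pi\circ\mathcal C$.

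Given $f_1,\dots,f_m\in\cM_*$, the tuple $(f_j)$ thus lies in the weak closure of the convex set $\{(f_j\circ\pi\circ\kappa)_j\mid\kappa\in\mathcal C\}$, and hence in its norm closure. Apply this to the first $m$ terms of a dense sequence in $\cM_*$, with error $1/m$.
\end{proof}

Because $\kappa_m$ has finite rank, it turns pointwise convergence into norm convergence. If functionals $f_n$ satisfy $f_n\circ\pi_n\to f\circ\pi$ pointwise on $\cA$, with $f\in\cM_*$, then
\begin{equation}\label{eq:double}
\lim_{m\to\infty}\lim_{n\to\infty}\|f_n\circ\pi_n\circ\kappa_m-f\|=0.
\end{equation}

Call the sequence $\Sn$ \emph{separable} if $H$ has a countable subset that is dense for the pseudometric $\limsup_n\|\rn_h-\rn_k\|$. This is automatic when $H$ is countable.

\begin{prop}\label{prop:forward}
Suppose that $\cM$ is injective and that $\Sn$ is separable and converges in distribution to $\cS$. Then there are forward channels $\beta_n$ that satisfy
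\begin{equation}\label{eq:compat}
\bigl\|\bigl(\beta_n(\pi(a))-\pi_n(a)\bigr)\On_h\bigr\|\to0\qquad(a\in\cA,\ h\in H).
\end{equation}
\end{prop}

\begin{proof}
Let $H_0\subset H$ be countable and dense. Choose a countable set $\cA_0\subset\cA$ such that $\pi(\cA_0)\Omega_h$ is dense in $\pi(\cA)\Omega_h$ for every $h\in H_0$. For fixed $m$,
\[
\lim_n\|\pi_n(\kappa_m(\pi(a))-a)\On_h\|=\|(\pi\kappa_m\pi(a)-\pi(a))\Omega_h\|.
\]
The right side tends to zero as $m\to\infty$. Indeed, by the Schwarz inequality, u.c.p.\ maps that converge pointwise ultraweakly to the identity also converge pointwise strongly. Combining this with \eqref{eq:double}, we can let $m(n)\to\infty$ so slowly that $\beta_n:=\pi_n\circ\kappa_{m(n)}$ has both required properties for $h\in H_0$ and $a\in\cA_0$.

For $h\in H_0$ and any $a$, the Schwarz inequality bounds the upper limit of the left side of \eqref{eq:compat} by $2\|\pi(a)\Omega_h\|$. Hence \eqref{eq:compat} extends to all $a$ by linearity and density. Finally, $\|\phi_h-\phi_k\|\le\liminf_n\|\rn_h-\rn_k\|$ by the Kaplansky density theorem, so both properties extend from $H_0$ to $H$.
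\end{proof}

Property \eqref{eq:compat} says that the channels carry the given observables to their limits. Together with the norm convergence of the states, it implies convergence in distribution.

\subsection{Backward channels}

A backward channel for a system is obtained from a forward channel for the system that purifies it. The mechanism is Uhlmann's theorem, used as in the information-disturbance tradeoff of Kretschmann, Schlingemann and Werner \cite{KSW}.

\begin{lem}\label{lem:uhlmann}
Let $\cM$ and $\cN$ be von Neumann algebras on $\cK$ and $\cK_1$. Let $v_1,\dots,v_k\in\cK$ and $w_1,\dots,w_k\in\cK_1$ be unit vectors. Suppose that a normal u.c.p.\ map $\gamma:\cM'\to\cN'$ satisfies
\[
|\ip{w_j}{\gamma(b)w_l}-\ip{v_j}{bv_l}|\le\varepsilon\|b\|\qquad(b\in\cM',\ 1\le j,l\le k).
\]
Then there is a normal u.c.p.\ map $\alpha:\cN\to\cM$ such that
\[
|\ip{v_j}{\alpha(x)v_j}-\ip{w_j}{xw_j}|\le4k\sqrt\varepsilon\,\|x\|\qquad(x\in\cN,\ 1\le j\le k).
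\]
\end{lem}

\begin{proof}
Let $\mathcal L$ be the Stinespring space of $\gamma$. It is obtained from the algebraic tensor product of $\cM'$ and $\cK_1$ with the form $\ip{b\otimes w}{b'\otimes w'}=\ip{w}{\gamma(b^*b')w'}$. Since $\cN$ commutes with the range of $\gamma$, the two tensor factors carry commuting normal representations $\lambda$ of $\cM'$ and $\mu$ of $\cN$. The isometry $Tw=I\otimes w$ satisfies $T^*\lambda(b)T=\gamma(b)$ and $T^*\mu(x)T=x$.

The vectors $v=\sum_jv_j\otimes e_j$ and $w=\sum_jTw_j\otimes e_j$ induce positive functionals $\varphi$ and $\psi$ on $\cM'\otimes M_k(\C)$, and $\|\varphi-\psi\|\le k^2\varepsilon$. By (F1) there are intertwining partial isometries $U_1$ and $U_2$, defined on the standard space of this algebra, with $U_1^*v=\Omega_\varphi$ and $U_2\Omega_\psi=w$. Thus
\[
\|U_2U_1^*v-w\|\le\|\Omega_\varphi-\Omega_\psi\|\le k\sqrt\varepsilon.
\]
Since $U_2U_1^*$ intertwines $M_k(\C)$, it has the form $U\otimes I$. Here $U:\cK\to\mathcal L$ is a contraction, $Ub=\lambda(b)U$, and $\|Uv_j-Tw_j\|\le k\sqrt\varepsilon$. Fix a normal state $\omega$ on $\cN$ and put
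\[
\alpha(x)=U^*\mu(x)U+\omega(x)(I-U^*U).
\]
This operator commutes with $\cM'$, so $\alpha$ is a normal u.c.p.\ map into $\cM$. The expectation of the first term in $v_j$ is within $2k\sqrt\varepsilon\|x\|$ of $\ip{w_j}{xw_j}$. That of the second is at most $(1-\|Uv_j\|^2)\|x\|\le2k\sqrt\varepsilon\|x\|$ in modulus.
\end{proof}

\begin{prop}\label{prop:backward}
Let $\cM$ be injective and act on a separable space $\cK$, and let $v_h\in\cK$ induce $\phi_h$. Let $\vn_h$ be Hilbert--Schmidt operators on $\Hn$ with $\|\vn_hv_h^{(n)*}-\rn_h\|\to0$. Let $\cB$ be a unital $C^*$-algebra, represented unitally by $\pi_n'$ in the right multiplications of $L^2(B(\Hn))$ and by $\pi'$ as a weakly dense subalgebra of $\cM'$. If
\[
\ip{\vn_h}{\pi_n'(b)\vn_k}\to\ip{v_h}{\pi'(b)v_k}\qquad(b\in\cB,\ h,k\in H),
\]
then $\Sn$ is separable and backward channels exist.
\end{prop}

\begin{proof}
We may normalize $\vn_h$. Taking $b=I$ gives $\|\vn_h-\vn_k\|\to\|v_h-v_k\|$. Choose $h_1,h_2,\dots$ so that $\{v_{h_j}\}$ is dense in $\{v_h\}$. Then $\{h_j\}$ is a dense subset of $H$, and it suffices to treat these parameters.

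The commutant $\cM'$ is injective by (F2). Apply \eqref{eq:double} to $\cM'$ and to the functionals $\ip{\vn_{h_j}}{\,\cdot\,\vn_{h_l}}$ with $j,l\le k$. For any $k$ and $\varepsilon$, there is an $m$ such that $\gamma=\pi_n'\circ\kappa_m$ satisfies the hypothesis of Lemma \ref{lem:uhlmann} for all large $n$. A diagonal choice among the resulting maps $\alpha$ gives backward channels.
\end{proof}

\section{Criterion for strong convergence}\label{sec:criterion}

The model $\cS$ is \emph{minimal} if the identity is the only u.c.p.\ map $\gamma:\cM\to\cM$ with $\phi_h\circ\gamma=\phi_h$ for all $h$. Every model can be converted by channels to a minimal one and back \cite{Kuramochi}, so it costs nothing to describe a limit in this form. (Only normal maps are considered in \cite{Kuramochi}. This makes no difference: the states of a minimal model are jointly faithful, and a positive map that preserves them is then normal.)

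Suppose that $\Sn$ converges strongly to $\cS$ through $\alpha_n$ and $\beta_n$. Let $\alpha_n=T_n^*\mu_n(\cdot)T_n$ be a Stinespring dilation, where $T_n$ is an isometry defined on $L^2(\cM)$. For a bounded sequence $A_n\in B(\Hn)$ and $x\in\cM$, write $A_n\Rightarrow x$ if
\[
\|\mu_n(A_n)T_nv-T_nxv\|\to0,\qquad\|\mu_n(A_n^*)T_nv-T_nx^*v\|\to0\qquad(v\in L^2(\cM)).
\]

\begin{lem}\label{lem:rigid}
If $\cS$ is minimal, the following hold.
\begin{itemize}
\item[\rm(i)] $\cM$ is injective.
\item[\rm(ii)] $\beta_n(x)\Rightarrow x$ for every $x\in\cM$. The sequences that have a limit in this sense form a unital $C^*$-algebra, and the limit is a $*$-homomorphism onto $\cM$.
\item[\rm(iii)] If $A_n\Rightarrow x$, then $\|A_n\rn_hA_n^*-\phi_h(x^*\alpha_n(\cdot)x)\|\to0$.
\item[\rm(iv)] If $A_n\Rightarrow x$ and $B_n\Rightarrow y$, then $\Tr\On_hA_n\On_kB_n\to\ip{\Omega_h}{x\Omega_ky}$.
\end{itemize}
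\end{lem}

The proof is in Appendix \ref{app:proofs}. We can now state the criterion. It may be read as an asymptotic form of Petz's characterization of sufficient channels by the transition probability \cite{Petz}.

\begin{thm}\label{thm:criterion}
Consider the following statements.
\begin{itemize}
\item[\rm(a)] $\cM$ is injective, and $\Sn$ converges two-sidedly to $\cS$ in some coordinate system.
\item[\rm(b)] $\Sn$ converges strongly to $\cS$.
\end{itemize}
Then {\rm(a)} implies {\rm(b)}. If $\cS$ is minimal, then {\rm(b)} implies {\rm(a)}, and the convergence is two-sided in every coordinate system in which it holds in distribution.
\end{thm}

\begin{proof}
Assume (a). Apply Proposition \ref{prop:backward} with $v_h=\Omega_h$, $\vn_h=\On_h$, and the opposite algebra of $\cA$ acting from the right. Its hypothesis is \eqref{eq:twosided} with $a=I$. This gives separability and backward channels. Taking $b=I$ and $h=k$ in \eqref{eq:twosided} gives convergence in distribution, and Proposition \ref{prop:forward} gives forward channels.

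Assume (b), with $\cS$ minimal. By Lemma \ref{lem:rigid}, $\cM$ is injective, and the $C^*$-algebra in part (ii) is a coordinate system that satisfies \eqref{eq:twosided}. Now take any coordinate system with convergence in distribution. The backward channels give $\limsup_n\|\rn_h-\rn_k\|\le\|\phi_h-\phi_k\|$, so $\Sn$ is separable. We may therefore use the forward channels of Proposition \ref{prop:forward} in Lemma \ref{lem:rigid}. Apply part (iv) to $\beta_n(\pi(a))$ and $\beta_n(\pi(b))$. By \eqref{eq:compat} for $a$ and for $b^*$, these operators can be replaced by $\pi_n(a)$ and $\pi_n(b)$.
\end{proof}

\section{Le Cam's third lemma}\label{sec:third}

In this section the spaces $\Hn$ are finite dimensional. Recall from \cite{FY} that states $\rho$ and $\sigma$ admit a Lebesgue decomposition
\[
\sigma=R\rho R+\sigma^\perp,\qquad R\ge0,\quad\sigma^\perp\ge0,\quad\rho\sigma^\perp=0,
\]
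and that $R$ is called a square-root likelihood ratio of $\sigma$ relative to $\rho$. The purpose of a third lemma is to deduce the behaviour of the alternatives from hypotheses on the reference state. Our main result does this in trace norm.

\begin{thm}[Third lemma in trace norm]\label{thm:third}
Let $\rn$ converge in distribution to a normal state $\phi$ on $\cM$ in some coordinate system. Let $\sn_h$, $h\in H$, be states with $\sn_0=\rn$, and let $\Rn_h$ be a square-root likelihood ratio of $\sn_h$ relative to $\rn$. Suppose that for each $h$ there is a positive operator $R_h$ affiliated with $\cM$ such that $\|R_h\Omega_\phi\|=1$ and
\begin{equation}\label{eq:LR}
\Tr\rn\Rn_h\pi_n(a)\to\ip{R_h\Omega_\phi}{\pi(a)\Omega_\phi}\qquad(a\in\cA).
\end{equation}
Put $\psi_h(x)=\ip{R_h\Omega_\phi}{xR_h\Omega_\phi}$. Then $\{\sn_h\}$ converges in distribution to $\{\psi_h\}$, and the following hold.
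\begin{itemize}
\item[\rm(i)] If $\cM$ is injective, there are channels $\beta_n$ satisfying \eqref{eq:compat} such that $\|\sn_h\circ\beta_n-\psi_h\|\to0$ for all $h$.
\item[\rm(ii)] If, in addition, the coordinate system is asymptotically $D$-invariant under $\rn$, there are channels $\alpha_n$ such that $\|\psi_h\circ\alpha_n-\sn_h\|\to0$ for all $h$.
\item[\rm(iii)] If $\{\psi_h\}$ is minimal, then injectivity and asymptotic $D$-invariance are also necessary for $\{\sn_h\}$ to converge strongly to $\{\psi_h\}$.
\end{itemize}
\end{thm}

\begin{proof}
Put $\On=(\rn)^{1/2}$, $\vn_h=\Rn_h\On$ and $v_h=R_h\Omega_\phi$. Since $\vn_hv_h^{(n)*}\le\sn_h$, we have $\|\vn_h\|\le1=\|v_h\|$. Expanding the square and using \eqref{eq:LR} gives
\begin{equation}\label{eq:approx}
\limsup_n\|\vn_h-\pi_n(a)\On\|\le\|v_h-\pi(a)\Omega_\phi\|\qquad(a\in\cA).
\end{equation}
The right side can be made arbitrarily small, because $v_h$ lies in the closure of $\cM\Omega_\phi$. Consequently
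\[
\ip{\vn_h}{\pi_n(a)\vn_k}\to\ip{v_h}{\pi(a)v_k}.
\]
In particular $\|\sn_h-\vn_hv_h^{(n)*}\|=1-\|\vn_h\|^2\to0$. This proves convergence in distribution. It also gives $\|\vn_h-\vn_k\|\to\|v_h-v_k\|$, so the sequence is separable, and (i) follows from Proposition \ref{prop:forward}.

Under asymptotic $D$-invariance,
\[
\ip{\pi_n(a)\On}{\pi_n(a')\On\pi_n(b)}=\Tr\On\pi_n(a^*a')\On\pi_n(b)\to\ip{\pi(a)\Omega_\phi}{\pi(a')\Omega_\phi\pi(b)}.
\]
By \eqref{eq:approx}, $\ip{\vn_h}{\vn_k\pi_n(b)}\to\ip{v_h}{v_k\pi(b)}$, and (ii) follows from Proposition \ref{prop:backward}. Statement (iii) is contained in Theorem \ref{thm:criterion}, since $\psi_0=\phi$.
\end{proof}

\begin{rem}\label{rem:general}
The proof uses only three properties: $\vn_hv_h^{(n)*}\le\sn_h$; $v_h$ is a unit vector in the closure of $\cM\Omega_\phi$; and $\ip{\vn_h}{\pi_n(a)\On}\to\ip{v_h}{\pi(a)\Omega_\phi}$. The theorem holds for any vectors with these properties, also in infinite dimension.
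\end{rem}

We verify \eqref{eq:LR} with the following elementary lemma.

\begin{lem}\label{lem:trig}
Let $Y_n$ and $Y$ be self-adjoint operators, and let $u_n,w_n$ and $u,w$ be vectors in their respective spaces, with $w_n$ bounded. Suppose that, for all $s\in\R$,
\[
\ip{u_n}{e^{\ii sY_n}u_n}\to\ip{u}{e^{\ii sY}u},\qquad\ip{e^{\ii sY_n}u_n}{w_n}\to\ip{e^{\ii sY}u}{w}.
\]
If $g$ is continuous and $\limsup_n\|g(Y_n)u_n\|\le\|g(Y)u\|<\infty$, then $\ip{g(Y_n)u_n}{w_n}\to\ip{g(Y)u}{w}$. For bounded continuous $g$, one always has $\|g(Y_n)u_n\|\to\|g(Y)u\|$.
\end{lem}

\begin{proof}
By L\'evy's theorem the spectral measures of $u_n$ converge weakly to that of $u$, which gives the last statement. The condition on the norms makes $|g|^2$ uniformly integrable for these measures. Hence $\|(g-p)(Y_n)u_n\|\to\|(g-p)(Y)u\|$ for every trigonometric polynomial $p$. The assertion holds for such $p$, and they are dense in $L^2$ of any finite measure on $\R$.
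\end{proof}

We now compare Theorem \ref{thm:third} with the abstract third lemma \cite[Theorem 6.1]{FY}. There the coordinates come from lists $\Xn$ and $X$, and $\phi$ is a normal state on the Hilbert space of $X$, which we take to be separable. The hypotheses are the following.
\begin{itemize}
\item[(C)] (Contiguity.) $\Tr\rn(\Rn)^2\to1$, and there are $\bar R_n\ge0$ with $\|(\bar R_n-\Rn)\On\|\to0$ whose squares are uniformly integrable under $\rn$.
\item[(S)] (Sandwiched convergence.) For a positive observable $R$, all $s,t\in\R$ and all words $a$,
\[
\Tr\rn e^{\ii s\bar R_n}\pi_n(a)e^{\ii t\bar R_n}\to\phi\bigl(e^{\ii sR}\pi(a)e^{\ii tR}\bigr).
\]
\end{itemize}
The conclusion is that $\sn$ converges in distribution to the state $\phi(R\,\cdot\,R)$.

\begin{cor}\label{cor:FY}
Suppose that {\rm(C)} and {\rm(S)} hold for each $\sn_h$, with limit $R_h$, and that the algebra $\cM$ generated by $X$ is injective. If $H$ is countable, there are channels $\beta_n$ satisfying \eqref{eq:compat} and
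\[
\|\sn_h\circ\beta_n-\phi(R_h\,\cdot\,R_h)|_{\cM}\|\to0\qquad(h\in H).
\]
If every $R_h$ is affiliated with $\cM$, then \eqref{eq:LR} holds, and Theorem \ref{thm:third} applies for arbitrary $H$.
\end{cor}

\begin{proof}
The first statement follows from \cite[Theorem 6.1]{FY} and Proposition \ref{prop:forward}. For the second, (C) and (S) give $\|R_h\Omega_\phi\|=1$. Apply Lemma \ref{lem:trig} with $Y_n=\bar R_n$, $g(y)=y$, $u_n=\On$ and $w_n=\pi_n(a)\On$.
\end{proof}

We turn to Gaussian limits. Let $\rn_h$, $h\in\R^d$, denote the state of a parametric model at $\theta_0+h/\sqrt n$. Following \cite[Definition 7.4]{FY}, the sequence is \emph{weakly q-LAN} if there are observables $\Delta^{(n)}_1,\dots,\Delta^{(n)}_d$ that converge in distribution under $\rn_0$ to $N(0,J)$, with $\Re J>0$, and if for each $h$ the square-root likelihood ratio of $\rn_h$ relative to $\rn_0$ satisfies
\begin{equation}\label{eq:qLAN}
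\Bigl\|\Bigl(\Rn_h-\exp\Bigl\{\tfrac12(Z_n+O_n)-\tfrac14h^\top Jh\Bigr\}\Bigr)\On_0\Bigr\|\to0,\qquad Z_n:=h^j\Delta^{(n)}_j.
\end{equation}
The observables $O_n$ may depend on $h$. They must be \emph{infinitesimal in distribution}: for all real $s_l,t_l$, the limit of $\Tr\rn_0\prod_le^{\ii(s_lZ_n+t_lO_n)}$ equals its value for $O_n=0$.

An \emph{extension} of $\Delta^{(n)}$ is a list $\Xn$ that converges in distribution under $\rn_0$ to $N(0,\Sigma)$, with $\Re\Sigma>0$, together with a real matrix $F$ such that $h^j\Delta^{(n)}_j=\Xn(Fh)$. For instance, $\Delta^{(n)}$ is an extension of itself. The sequence is \emph{$D$-extendible} if some extension is asymptotically $D$-invariant \cite{FY2}. Put
\[
\cG(\Sigma,F):=\{N((\Re\Sigma)Fh,\Sigma)\mid h\in\R^d\}.
\]

\begin{thm}[Third lemma in trace norm under q-LAN]\label{thm:gauss}
Let $\Sn$ be weakly q-LAN. For every extension of $\Delta^{(n)}$ there are forward channels to $\cG(\Sigma,F)$ that satisfy \eqref{eq:compat}. If the extension is asymptotically $D$-invariant, then $\Sn$ converges strongly to $\cG(\Sigma,F)$.
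\end{thm}

\begin{proof}
Let $\phi=N(0,\Sigma)$, $Z=X(Fh)$, $g(y)=\exp(y/2-h^\top Jh/4)$ and $R_h=g(Z)$. Since $J=F^\top\Sigma F$, we have $\|R_h\Omega_\phi\|=1$. By \eqref{eq:shift}, $R_h\Omega_\phi$ induces $N((\Re\Sigma)Fh,\Sigma)$. With $Y_n=Z_n+O_n$,
\[
\|(e^{\ii sY_n}-e^{\ii sZ_n})\On_0\|^2=2-2\Re\Tr\rn_0e^{-\ii sY_n}e^{\ii sZ_n}\to0,
\]
and $\limsup_n\|g(Y_n)\On_0\|\le1$ by \eqref{eq:qLAN}. Lemma \ref{lem:trig}, with $u_n=\On_0$ and $w_n=\pi_n(a)\On_0$, now gives \eqref{eq:LR}. The limiting algebra is of type I, so Theorem \ref{thm:third} applies.
\end{proof}

The hypotheses of the last statement are exactly those of the representation theorem \cite[Theorem 2.4]{FY2}. For any measurements $M^{(n)}$, the measurements $\alpha_n\circ M^{(n)}$ on the Gaussian model reproduce their laws up to $o(1)$ in total variation, whether or not those laws converge. The same holds in trace norm for procedures with quantum output.

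\section{Applications}\label{sec:appl}

\subsection{Equivalence of weak and strong q-LAN}

Call $\Sn$ \emph{strongly q-LAN} if it converges strongly to some $\cG(\Sigma,F)$ with $\Re\Sigma>0$ and $F$ of rank $d$. Every identifiable Gaussian shift model with $\Re\Sigma>0$ has this form. The alternating sequence of Example \ref{ex:qubit} is weakly q-LAN by \cite[Theorem 7.6]{FY}, but it is not strongly q-LAN. The next theorem identifies the missing condition.

\begin{thm}\label{thm:equiv}
A sequence of models on finite dimensional Hilbert spaces is strongly q-LAN if and only if it is weakly q-LAN and $D$-extendible.
\end{thm}

The `if' part is Theorem \ref{thm:gauss}. The `only if' part, proved in Appendix \ref{app:proofs}, recovers the observables $\Xn$ and the expansion \eqref{eq:qLAN} from the channels.

\subsection{Tensor power models}

Let $\rho$ be a density operator on a separable Hilbert space $\cH$, and let $q$ be the projection onto its kernel. For bounded self-adjoint $x$ with $\Tr\rho x=0$, consider Weyl operators with
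\[
W(x)W(y)=e^{-\ii\Im\Tr\rho xy}\,W(x+y).
\]
Let $\cW(\rho)$ be the von Neumann algebra that they generate in the GNS representation of the Gaussian state $W(x)\mapsto e^{-\Tr\rho x^2/2}$. Let $\cP$ be the direct sum, over $k\ge0$, of the algebras of permutation invariant operators on $(q\cH)^{\otimes k}$. A positive trace class operator $\nu$ on $q\cH$ defines the Poisson state (cf.\ \cite{Tsang})
\[
\operatorname{Poi}(\nu):=e^{-\Tr\nu}\bigoplus_{k\ge0}\frac{\nu^{\otimes k}}{k!}
\]
on $\cP$. The hypothesis of the next theorem is the quantum form of differentiability in quadratic mean.

\begin{thm}\label{thm:iid}
Let $\rho_{n,h}=\Psi_{n,h}\Psi_{n,h}^*$ be states on $\cH$, and suppose that
\begin{equation}\label{eq:dqm}
\sqrt n\,(\Psi_{n,h}-\sqrt\rho)\to v_h\qquad(h\in H)
\end{equation}
in Hilbert--Schmidt norm. Put $\dot\rho_h=v_h\sqrt\rho+\sqrt\rho\,v_h^*$ and $\nu_h=qv_hqv_h^*q$. Then $\{\rho_{n,h}^{\otimes n}\}$ converges strongly to the model $\{\phi_h\otimes\operatorname{Poi}(\nu_h)\}$ on $\cW(\rho)\,\bar\otimes\,\cP$, where
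\[
\phi_h(W(x))=\exp\Bigl(\ii\Tr\dot\rho_hx-\frac12\Tr\rho x^2\Bigr).
\]
\end{thm}

The proof is in Appendix \ref{app:proofs}. In finite dimension, smoothness of the model is all that is needed.

\begin{cor}\label{cor:smooth}
Let $\{\rho_\theta\}$ be a $C^2$ model on a finite dimensional space, and let $\theta_0$ be any interior point of the parameter set. Let $\rho_\theta^\perp$ be the singular part of $\rho_\theta$ relative to $\rho=\rho_{\theta_0}$. Then $\{\rho_{\theta_0+h/\sqrt n}^{\otimes n}\}$ converges strongly, uniformly for $h$ in compact sets, to $\{\phi_h\otimes\operatorname{Poi}(\nu_h)\}$, where
\[
\dot\rho_h=h^j\partial_j\rho_{\theta_0},\qquad\nu_h=\lim_nn\rho^\perp_{\theta_0+h/\sqrt n}.
\]
\end{cor}

\begin{proof}
Write $\rho_\theta$ in blocks relative to the support and the kernel of $\rho$. Near $\theta_0$ we have $\rho_\theta=\Psi_\theta\Psi_\theta^*$, where
\[
\rho_\theta=\begin{pmatrix}a&b\\b^*&c\end{pmatrix},\qquad
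\Psi_\theta=\begin{pmatrix}a^{1/2}&0\\b^*a^{-1/2}&s^{1/2}\end{pmatrix},\qquad s=c-b^*a^{-1}b.
\]
The block $s$ is the singular part $\rho_\theta^\perp$ \cite[Section 3.1]{FY}. It is positive, of class $C^2$, and zero at $\theta_0$. Hence $s(\theta_0+h)=\nu_h+o(\|h\|^2)$, with $\nu_h$ quadratic in $h$. The other blocks of $\Psi_\theta$ are differentiable. Therefore $\Psi_{n,h}:=\Psi_{\theta_0+h/\sqrt n}$ satisfies \eqref{eq:dqm} uniformly on compact sets, with $v_h$ continuous and $qv_hq=\nu_h^{1/2}$.

If $h_n\to h$, then $n\|\Psi_{n,h_n}-\Psi_{n,h}\|^2\to0$. Thus $|\ip{\Psi_{n,h_n}}{\Psi_{n,h}}|^n\to1$, and the corresponding tensor power states approach each other in norm. Remark \ref{rem:uniform} gives the uniformity.
\end{proof}

For example, take the perturbed pure state qubit model of \cite[Section 7.3]{FY}, whose singular part has weight $1-e^{-f(\theta)}$. When $f(\theta)=\|\theta\|^2$, contiguity fails and the third lemma of \cite{FY} does not apply. By Corollary \ref{cor:smooth}, the strong limit is a coherent state together with an independent Poisson variable of mean $\|h\|^2$.

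\subsection{Convergence of Connes cocycles}

Suppose that all the states $\rn_h$ and $\phi_h$ are faithful, and fix a base point $0\in H$. Consider the cocycles
\[
u^{(n)}_t(h)=(\rn_h)^{\ii t}(\rn_0)^{-\ii t},\qquad u_t(h)=[D\phi_h:D\phi_0]_t.
\]
As in \cite{GJ}, we take $\cM$ to be generated by the $u_t(h)$. The model $\cS$ is then minimal by (F5). The sequence $\Sn$ \emph{converges weakly} to $\cS$ if $\rn_0$ converges in distribution to $\phi_0$ in the coordinate system defined by the cocycles.

\begin{thm}\label{thm:cocycle}
The sequence $\Sn$ converges strongly to $\cS$ if and only if it converges weakly to $\cS$ and $\cM$ is injective.
\end{thm}

The proof is in Appendix \ref{app:proofs}. Commutative algebras are injective, which explains why the classical theorem has no such condition. In the quantum case the condition can fail. The obstruction is of the kind met in Jung's characterization of amenability by matrix approximations \cite{Jung}.

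\begin{example}\label{ex:free}
Let $G=PSL_2(\Z)=\Z_2*\Z_3$, with generators $s$ and $r$ of orders $2$ and $3$. Let $\tau$ be the canonical trace on its group von Neumann algebra $L(G)$. Choose self-adjoint elements $a_0$ and $a_1$ in the group algebras of the two free factors, with $e^{\ii a_0}=s$ and $e^{\ii a_1}=r$. For $n\ge3$, let $\lambda_n$ be the regular representation of $G_n=PSL_2(\Z/n\Z)$, regarded as a representation of $G$. For $j=0,1$, put
\[
d_j=\frac{e^{a_j}}{\tau(e^{a_j})},\qquad\rn_j=\frac{\lambda_n(d_j)}{|G_n|},\qquad\phi_j=\tau(d_j\,\cdot\,).
\]
Each $g\ne e$ has a nontrivial image in $G_n$ for large $n$, so $|G_n|^{-1}\Tr\lambda_n(a)\to\tau(a)$ for every $a$ in the full group $C^*$-algebra $C^*(G)$. The cocycles $d_1^{\ii t}d_0^{-\ii t}$ belong to the group algebra, so $\Sn$ converges weakly to $\cS$. For $t=3$ and $t=2$ they are scalar multiples of $s$ and $r^2$. Hence they generate $L(G)$, which is not injective because $G$ is not amenable. Thus $\Sn$ does not converge strongly to $\cS$.

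The same example shows that injectivity cannot be omitted from Theorem \ref{thm:third}. Take $\cA=C^*(G)$. The square-root likelihood ratio is the image under $\lambda_n$ of the operator geometric mean $d_1\#d_0^{-1}\in\cA$, and $d_0^{1/2}\in\cA$. So \eqref{eq:LR} and asymptotic $D$-invariance both hold.
\end{example}

\section{Concluding remarks}\label{sec:concl}

We have shown that the quantum third lemma holds in trace norm, and that injectivity and two-sided convergence are exactly what strong convergence to a minimal limit requires. In the Gaussian case this makes $D$-extendibility the precise difference between weak and strong q-LAN.

The results are qualitative. The channels are obtained by approximation and diagonal arguments, and we give no rate of convergence. In particular, the polynomial rates that Kahn and Gu\c{t}\u{a} \cite{KG} prove for nondegenerate states are not recovered here. We leave open the optimal rate in Corollary \ref{cor:smooth}, and its dependence on the dimension and on the spectrum of $\rho$.

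\appendix

\section{Quantum Gaussian states}\label{app:gauss}

Let $\Sigma=V+\ii S\ge0$ be an $r\times r$ matrix with real part $V>0$. The algebra $\mathrm{CCR}(S)$ is generated by unitaries $W(\xi)=e^{\ii X(\xi)}$ with $W(\xi)W(\eta)=e^{\ii\xi^\top S\eta}W(\xi+\eta)$. The normal state $N(m,\Sigma)$ is given by $W(\xi)\mapsto\exp(\ii\xi^\top m-\xi^\top V\xi/2)$. After a real change of basis, $\Sigma$ is a direct sum of blocks
\[
(1)\qquad\text{and}\qquad\begin{pmatrix}\bar n+1/2&-\ii/2\\\ii/2&\bar n+1/2\end{pmatrix},\quad\bar n\ge0.
\]
Then $\mathrm{CCR}(S)$ is a type I algebra of the form $L^\infty(\R^k)\,\bar\otimes\,B(L^2(\R^l))$. The state $\phi=N(0,\Sigma)$ is a product of standard normal laws and thermal states of mean photon number $\bar n$, and its GNS representation is faithful.

Put $\chi_\zeta=N(V\zeta,\Sigma)$ and $D=V^{-1}S$. The Weyl relations and their analytic continuation show that, if a vector $v$ induces $\chi_\zeta$, then
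\begin{equation}\label{eq:shift}
e^{X(u)/2}v\ \text{ induces a multiple of }\chi_{\zeta+u},\qquad W(u)v\ \text{ induces }\chi_{\zeta+2Du}.
\end{equation}

In \cite{FY2}, a list $\Xn$ that converges in distribution to $\phi$ is called asymptotically $D$-invariant if $\Tr\On e^{\ii\Xn(\xi)}\On e^{\ii\Xn(\eta)}$ tends to
\begin{equation}\label{eq:FYD}
\exp\Bigl(-\frac12\xi^\top V\xi-\frac12\eta^\top V\eta-\xi^\top(\Sigma\#\Sigma^\top)\eta\Bigr),
\end{equation}
where $\#$ is the operator geometric mean. We check that this agrees with Definition \ref{def:coord}.

First, \eqref{eq:FYD} equals $\ip{\Omega_\phi}{W(\xi)\Omega_\phi W(\eta)}$. The geometric mean commutes with congruences, so it suffices to treat one block. The classical block is immediate. For a thermal block, $\Omega_\phi$ is the two-mode squeezed vacuum. This is a Gaussian vector with $\ip{\Omega_\phi}{X_j\Omega_\phi X_k}=\sqrt{\bar n(\bar n+1)}\,\delta_{jk}$, and this matrix is $\Sigma\#\Sigma^\top$.

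Second, single exponentials suffice. If $a$ is a word, then $\pi(a)=zW(\xi)$ for some $\xi$ and some phase $z$. Convergence in distribution shows that $\pi_n(a)-ze^{\ii\Xn(\xi)}$, multiplied by $\On$ on either side, tends to zero in Hilbert--Schmidt norm.

\section{Facts on von Neumann algebras}\label{app:facts}

\begin{itemize}
\item[(F1)] \cite{Haagerup,Takesaki} The left and right actions of $\cM$ on $L^2(\cM)$ are each other's commutants. For positive $\varphi,\psi\in\cM_*$, one has $\varphi(x)=\ip{\Omega_\varphi}{x\Omega_\varphi}=\ip{\Omega_\varphi}{\Omega_\varphi x}$ and $\|\Omega_\varphi-\Omega_\psi\|^2\le\|\varphi-\psi\|$. If a vector $v$ in a normal representation induces $\varphi$, then $x\Omega_\varphi\mapsto xv$ extends to an intertwining partial isometry.

\item[(F2)] \cite{Connes,BO} The algebra $\cM$ is injective if and only if its identity map is a point-ultraweak limit of maps $\gamma_2\circ\gamma_1$, where $\gamma_1:\cM\to M_N(\C)$ is normal u.c.p.\ and $\gamma_2:M_N(\C)\to\cM$ is u.c.p. Injectivity passes to commutants and tensor products. Algebras of type I, and algebras generated by a solvable group of unitaries, are injective. For a discrete group $G$, the algebra $L(G)$ is injective if and only if $G$ is amenable.

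\item[(F3)] \cite{Uhlmann,Kosaki} The positive quadratic form $Q_{\varphi,\psi}(x):=\ip{\Omega_\varphi}{x\Omega_\psi x^*}$ satisfies $Q_{\varphi,\psi}(\gamma(x))\le Q_{\varphi\circ\gamma,\psi\circ\gamma}(x)$ for every normal u.c.p.\ map $\gamma$.

\item[(F4)] \cite{Takesaki} For faithful $\phi_h$ and $\phi_0$, the relative modular operator $\Lambda_h$ is positive and nonsingular. The subspace $\cM\Omega_0$ is dense and is a core for $\Lambda_h^{1/2}$. Moreover,
\[
\Lambda_h^{1/2}x\Omega_0=\Omega_hx,\qquad\Lambda_0\Omega_0=\Omega_0,\qquad u_t(h)=\Lambda_h^{\ii t}\Lambda_0^{-\ii t},\qquad\Lambda_0^{\ii s}u_t(h)\Lambda_0^{-\ii s}=u_s(h)^*u_{s+t}(h).
\]

\item[(F5)] \cite{Petz} A u.c.p.\ map of $\cM$ into itself that preserves faithful normal states $\phi_h$ is normal, and it fixes the von Neumann algebra generated by their cocycles pointwise.
\end{itemize}

\section{Proofs}\label{app:proofs}

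\begin{proof}[Proof of Lemma \ref{lem:rigid}]
The u.c.p.\ maps of $\cM$ form a point-ultraweakly compact set. Every cluster point of $\alpha_n\circ\beta_n$ preserves all the $\phi_h$, and so is the identity. Hence $\alpha_n\circ\beta_n$ converges to the identity. Each $B(\Hn)$ has the approximation property in (F2), and therefore so does $\cM$. This proves (i).

By the Schwarz inequality for $\beta_n$,
\[
\|\mu_n(\beta_n(x))T_nv-T_nxv\|^2\le\ip{v}{\alpha_n\beta_n(x^*x)v}-2\Re\ip{xv}{\alpha_n\beta_n(x)v}+\|xv\|^2\to0.
\]
The same holds for $x^*$, so $\beta_n(x)\Rightarrow x$. The relation $\Rightarrow$ is clearly preserved by linear combinations, products and adjoints. If $A_n\Rightarrow x$, then applying $T_n^*$ shows that $\alpha_n(A_n)\to x$ strongly, together with the adjoints. Thus $x$ is determined by the sequence, and $\|x\|\le\sup_n\|A_n\|$. The relation is therefore preserved by uniform limits too. This proves (ii).

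The state $\rn_h$ differs by $o(1)$ in norm from the state that $T_n\Omega_h$ induces through $\mu_n$. Since $\mu_n(A_n)T_n\Omega_h-T_nx\Omega_h\to0$, we obtain (iii).

By (iii), $A_n\Rightarrow0$ implies $\|A_n\On_h\|\to0$ and $\|\On_hA_n\|\to0$. So in (iv) we may take $A_n=\beta_n(x)$ and $B_n=\beta_n(y)$. By polarization we may also take $y=x^*$. Applying (F3) to $\alpha_n$ and to $\beta_n$, and using the inequality in (F1), we get
\[
Q_{\phi_h,\phi_k}(\alpha_n\beta_n(x))-o(1)\le Q_{\rn_h,\rn_k}(\beta_n(x))\le Q_{\phi_h,\phi_k}(x)+o(1).
\]
The left side converges to $Q_{\phi_h,\phi_k}(x)$, which proves (iv).
\end{proof}

The proof of Theorem \ref{thm:equiv} needs two lemmas. We use the notation of Appendix \ref{app:gauss}.

\begin{lem}\label{lem:minimal}
If $\R^r$ is the smallest $D$-invariant subspace that contains the range of $F$, then $\cG(\Sigma,F)$ is minimal.
\end{lem}

\begin{proof}
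Let $\gamma=T^*\mu(\cdot)T$ be a u.c.p.\ map, in Stinespring form, that preserves $\chi_\zeta$ for all $\zeta$ in a subspace $U$. We claim that it preserves $\chi_\zeta$ for all $\zeta\in U+DU$.

Fix $\zeta,u\in U$. Let $v$ induce $\chi_\zeta$, and put $Y=X(u)$ and $v_t=e^{tY}v$ for $t\in\R$. By \eqref{eq:shift}, $\|\mu(x)Tv_t\|=\|xv_t\|$ for all $x\in\cM$. In particular $f(Y)v\mapsto\mu(f(Y))Tv$, for bounded Borel $f$, extends to an isometry $T'$ on the closure $\cK_0$ of such vectors.

Let $Y_K$ be $Y$ clipped to $[-K,K]$, and put $b=e^{tY_K/2}$. Expanding both squares gives
\[
\|\mu(b)Tv-\mu(b^{-1})Tv_t\|^2=\|bv-b^{-1}v_t\|^2,
\]
and the right side tends to zero as $K\to\infty$. Let $E_L$ be the spectral projection of $Y$ for $[-L,L]$. Multiplying the vector on the left by $\mu(E_Le^{tY/2})$, with $K\ge L$, and letting $K\to\infty$, we find
\[
T'E_Lv_t=\mu(E_Le^{tY})Tv=\mu(E_L)Tv_t.
\]
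Letting $L\to\infty$ gives $T'v_t=Tv_t$. The spectral measure of $v$ is Gaussian, so the vectors $v_t$ span a dense subspace of $\cK_0$. Hence $T'=T$ on $\cK_0$, and in particular $TW(u)v=\mu(W(u))Tv$. It follows that
\[
\ip{W(u)v}{\gamma(x)W(u)v}=\chi_\zeta\bigl(\gamma(W(u)^*xW(u))\bigr)=\ip{W(u)v}{xW(u)v}.
\]
By \eqref{eq:shift}, $\gamma$ preserves $\chi_{\zeta+2Du}$. This proves the claim.

Starting from the range of $F$ and iterating, we see that a u.c.p.\ map $\gamma$ preserving $\cG(\Sigma,F)$ preserves every $\chi_\zeta$. Put $y=\gamma(x)-x$. The map $\xi\mapsto W(\xi)\Omega_\phi$ has an entire extension $e(z)$, $z\in\C^r$. By \eqref{eq:shift}, each $e(z)$ induces a multiple of some $\chi_\zeta$, so $\ip{e(z)}{ye(z)}=0$. Analyticity gives $\ip{e(z)}{ye(z')}=0$ for all $z,z'$. These vectors span a dense subspace of the GNS space of $\phi$, on which $\cM$ acts faithfully. Hence $y=0$.
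\end{proof}

The second lemma says that the square-root likelihood ratio is stable, with a bound free of the dimension. It resembles the stability estimate for Lipschitz optimal transport maps in \cite{Gigli}.

\begin{lem}\label{lem:stable}
Let $\rho$ and $\sigma$ be states on a finite dimensional space, with square-root likelihood ratio $R$. If $A\ge0$ and $\varepsilon=\|\sigma-A\rho A\|_1$, then
\[
\|(R-A)\sqrt\rho\|_2\le\varepsilon^{1/2}+2\|A\|^{1/2}\varepsilon^{1/4}.
\]
\end{lem}

\begin{proof}
Put $\Psi=R\sqrt\rho+\sqrt{\sigma^\perp}$, $\Phi=A\sqrt\rho$ and $\delta=\varepsilon^{1/2}$. Since $\rho\sigma^\perp=0$, we have $\Psi\Psi^*=\sigma$ and $\sqrt\rho\,\Psi\ge0$. By (F1) and the polar decompositions of $\Psi$ and $\Phi$, there is a unitary $U$ with $\|\Psi-\Phi U\|_2\le\delta$. Then
\[
\Re\Tr\sqrt\rho\,\Phi U\ge\Tr\sqrt\rho\,\Psi-\delta\ge\Re\Tr\sqrt\rho\,\Psi U^*-\delta\ge\Tr\sqrt\rho\,\Phi-2\delta.
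\]
Therefore
\[
\|A^{1/2}\sqrt\rho\,(U-I)\|_2^2=2\Tr\sqrt\rho\,\Phi-2\Re\Tr\sqrt\rho\,\Phi U\le4\delta,
\]
and $\|\Psi-\Phi\|_2\le\delta+2(\|A\|\delta)^{1/2}$. Multiplying $\Psi-\Phi$ on the right by the support projection of $\rho$ gives $(R-A)\sqrt\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Only the `only if' part remains. Let $\Sn$ converge strongly to $\cG(\Sigma,F)=\{\phi_h\}$.

We first make the limit minimal. Let $U$ be the smallest $D$-invariant subspace containing the range of $F$, and let $U^\perp$ be its orthogonal complement with respect to $V$. For $\xi\in U^\perp$ and $\eta\in U$ we have $\xi^\top S\eta=\xi^\top VD\eta=0$ and $\xi^\top VFh=0$. Hence $\phi_h$ is the product of its restriction to $U$ and a state that does not depend on $h$. Discarding the second factor, we may assume that $U=\R^r$. By Lemma \ref{lem:minimal}, we can then use Lemma \ref{lem:rigid}.

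Next we construct $\Xn$. For $K\in\mathbb N$, let $X_{K,j}$ be $X_j$ clipped to $[-K,K]$, and put $Y_{n,K,j}=\beta_n(X_{K,j})$. By Lemma \ref{lem:rigid}(ii), for each $K$ and $v$,
\[
\sup_{\|\xi\|\le K}\bigl\|\mu_n\bigl(e^{\ii\xi^jY_{n,K,j}}\bigr)T_nv-T_ne^{\ii\xi^jX_{K,j}}v\bigr\|\to0\qquad(n\to\infty).
\]
The supremum is allowed because the expression is Lipschitz in $\xi$, uniformly in $n$. Choose $K_n\to\infty$ so slowly that this remains true with $K=K_n$ for all $v$ in a countable dense set. Put $\Xn_j=Y_{n,K_n,j}$. As $K\to\infty$, the operators $\xi^jX_{K,j}$ converge to $X(\xi)$ on the smooth vectors of $W$, which form a core. Thus $e^{\ii\xi^jX_{K,j}}\to W(\xi)$ strongly, and we conclude that
\[
e^{\ii\Xn(\xi)}\Rightarrow W(\xi)\qquad(\xi\in\R^r).
\]
By Lemma \ref{lem:rigid}(ii) and (iv), $\Xn$ converges in distribution to $N(0,\Sigma)$ under $\rn_0$ and is asymptotically $D$-invariant. Define $\Delta^{(n)}$ by $h^j\Delta^{(n)}_j=\Xn(Fh)$, and put $J=F^\top\Sigma F$. Since $F$ has rank $d$, we have $\Re J>0$.

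It remains to prove \eqref{eq:qLAN}. Fix $h$, and put $Z=X(Fh)$, $g(y)=\exp(y/2-h^\top Jh/4)$ and $g_L(y)=g(\min(y,L))$. Apply Lemma \ref{lem:trig} to $\mu_n(Z_n)$, with $u_n=T_nv$ and $w_n=T_ng_L(Z)v$. It shows that $g_L(Z_n)\Rightarrow g_L(Z)$. Since $g(Z)\Omega_0$ induces $\phi_h$, Lemma \ref{lem:rigid}(iii) gives
\[
\limsup_n\|g_L(Z_n)\rn_0g_L(Z_n)-\rn_h\|\le2\|(g-g_L)(Z)\Omega_0\|\le2\,\phi_h(1_{\{Z>L\}})^{1/2}=:\varepsilon_L.
\]
Lemma \ref{lem:stable} now yields
\[
\limsup_n\|(\Rn_h-g_L(Z_n))\On_0\|\le\varepsilon_L^{1/2}+2e^{L/4}\varepsilon_L^{1/4}.
\]
The right side tends to zero as $L\to\infty$, because $Z$ is Gaussian under $\phi_h$. Hence there are $L_n\to\infty$ with $\|(\Rn_h-g_{L_n}(Z_n))\On_0\|\to0$. This is \eqref{eq:qLAN} with $O_n=\min(Z_n,L_n)-Z_n$. The observable $O_n$ is a function of $Z_n$ that vanishes with probability tending to one under $\rn_0$, so it is infinitesimal in distribution.
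\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
Put $\Omega=\sqrt\rho$ and $p=I-q$. Let $\cK$ be the orthogonal complement of $\Omega$ in the Hilbert--Schmidt class. Multiply $\Psi_{n,h}$ by a phase so that $\ip{\Omega}{\Psi_{n,h}}\ge0$. This changes $v_h$ by an imaginary multiple of $\Omega$ and does not affect $\dot\rho_h$ or $\nu_h$. We then have $v_h\in\cK$.

On the symmetric Fock space $\mathcal F(\cK)$ we use the coherent vectors, Weyl operators and second quantizations
\[
c(v)=e^{-\|v\|^2/2}\bigoplus_k\frac{v^{\otimes k}}{\sqrt{k!}},\qquad
\mathbf W(f)c(v)=e^{-\ii\Im\ip fv}c(f+v),\qquad
\Gamma(U)c(v)=c(Uv).
\]

We first establish the limits required by Propositions \ref{prop:forward} and \ref{prop:backward}. Say that Hilbert--Schmidt operators $\zeta_n$ of norm one have parameters $(v,t)\in\cK\times\R$ if $\sqrt n(\zeta_n-\Omega)\to v$ and $n\Im\ip{\Omega}{\zeta_n}\to t$. Thus $\Psi_{n,h}$ has parameters $(v_h,0)$. Since $\Re\ip{\Omega}{\zeta_n}=1-\|\zeta_n-\Omega\|^2/2$, two such sequences satisfy
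\[
n(\ip{\zeta_n}{\zeta_n'}-1)\to\ip v{v'}-\tfrac12\|v\|^2-\tfrac12\|v'\|^2+\ii(t'-t),
\]
and hence
\begin{equation}\label{eq:coherent}
\ip{\zeta_n^{\otimes n}}{\zeta_n'^{\otimes n}}\to\ip{e^{\ii t}c(v)}{e^{\ii t'}c(v')}.
\end{equation}
Let $x$ be bounded and self-adjoint with $\Tr\rho x=0$. Expanding the exponential to second order shows that $e^{\ii x/\sqrt n}\zeta_n$ has parameters $(v+\ii x\Omega,\ t-\Im\ip{\ii x\Omega}{v})$. If $u$ is a unitary with $up=p$, then $u\zeta_n$ has parameters $(uv,t)$.

Let $\cA$ be the full $C^*$-algebra of the free group on all such $x$ and $u$. Let $L_u$ denote left multiplication by $u$ on $\cK$, and define
\[
\pi_n(x)=(e^{\ii x/\sqrt n})^{\otimes n},\quad\pi(x)=\mathbf W(\ii x\Omega),\qquad\pi_n(u)=u^{\otimes n},\quad\pi(u)=\Gamma(L_u).
\]
Induction on the length of a word and \eqref{eq:coherent} give
\[
\ip{\Psi_{n,h}^{\otimes n}}{\pi_n(a)\Psi_{n,k}^{\otimes n}}\to\ip{c(v_h)}{\pi(a)c(v_k)}\qquad(a\in\cA).
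\]
The same argument applies to right multiplications. It gives representations $\pi_n'$ and $\pi'$ with the same property, where $\pi'(x)=\mathbf W(\ii\Omega x)$ and $\pi'(u)$ is the second quantization of right multiplication by $u$.

We next identify $\cM:=\pi(\cA)''$ and its commutant. Decompose $\cK=\cK_{pp}\oplus\cK_{qp}\oplus\cK_{pq}\oplus\cK_{qq}$, where $\cK_{qp}=q\cK p$ and so on. The Fock space factorizes accordingly. Let $E$ and $E'$ be the closed real subspaces of $\cK_{pp}$ spanned by the vectors $x\Omega$ and $\Omega x$, respectively, with $x=x^*=pxp$ and $\Tr\rho x=0$. For a real subspace $E_1$, write $\mathcal R(E_1)=\{\mathbf W(f)\mid f\in E_1\}''$. Without the restriction $x=pxp$, the vectors $x\Omega$ have closed real span $E\oplus\cK_{qp}$. The Weyl operators of a whole complex space act irreducibly on its Fock space. Therefore
\begin{align*}
\cM&=\mathcal R(\ii E)\,\bar\otimes\,B(\mathcal F(\cK_{qp}))\,\bar\otimes\,\C\,\bar\otimes\,\cP_{\rm left},\\
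\pi'(\cA)''&=\mathcal R(\ii E')\,\bar\otimes\,\C\,\bar\otimes\,B(\mathcal F(\cK_{pq}))\,\bar\otimes\,\cP_{\rm right},
\end{align*}
where $\cP_{\rm left}$ and $\cP_{\rm right}$ are generated by the two actions of the unitaries $u$ on $\mathcal F(\cK_{qq})$.

The space $\mathcal F(\cK_{qq})$ is the direct sum of the permutation invariant Hilbert--Schmidt operators on the spaces $(q\cH)^{\otimes k}$, that is, it is $L^2(\cP)$. By Schur--Weyl duality the operators $\bigoplus_k(qu)^{\otimes k}$ generate $\cP$. So $\cP_{\rm left}$ and $\cP_{\rm right}$ are the two actions of the type I algebra $\cP$, and they are each other's commutants.

By Araki's duality \cite{Araki}, the commutant of $\mathcal R(E_1)$ is the algebra of the symplectic complement of $E_1$. A vector $v\in\cK_{pp}$ satisfies $\Im\ip{x\Omega}{v}=0$ for all admissible $x$ exactly when $v\Omega$ is self-adjoint. The vectors of $E'$ have this property. Conversely, suppose that $v$ has it, and let $e_m$ be finite rank projections onto eigenvectors of $\rho$ that increase to $p$. Then $x_m=\Omega^{-1}e_mve_m$ is bounded and self-adjoint, $\Omega x_m\to v$, and $\Tr\rho x_m\to\ip\Omega v=0$. Hence $v\in E'$. It follows that $\mathcal R(\ii E)'=\mathcal R(\ii E')$, and so $\pi'(\cA)''=\cM'$.

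Weyl operators and phases form a nilpotent group, so $\cM$ is injective by (F2). Propositions \ref{prop:backward} and \ref{prop:forward} now show that $\{\rho_{n,h}^{\otimes n}\}$ converges strongly to the model induced on $\cM$ by the vectors $c(v_h)$.

Finally, the vacuum is cyclic for the first two tensor factors of $\cM$, so together they form $\cW(\rho)$. The vector $c(v_h)$ is a product vector, and
\[
\ip{c(v_h)}{\mathbf W(\ii x\Omega)c(v_h)}=\exp\Bigl(2\ii\Re\ip{x\Omega}{v_h}-\frac12\Tr\rho x^2\Bigr)=\phi_h(W(x)).
\]
Its last factor $c(qv_hq)$ induces $\operatorname{Poi}(\nu_h)$ on $\cP$. This is the stated model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cocycle}]
Let $\Lambda_{n,h}$ be the relative modular operator of $\rn_h$ and $\rn_0$.

Assume weak convergence and injectivity. By (F4), the modular groups map words in the cocycles to words, by a formula that does not depend on $n$. Hence, for $a$ and $b$ in the group algebra,
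\[
\ip{\Lambda_{n,0}^{\ii s}\pi_n(a)\On_0}{\pi_n(b)\On_0}\to\ip{\Lambda_0^{\ii s}\pi(a)\Omega_0}{\pi(b)\Omega_0}.
\]
Also $\|\Lambda_{n,0}^{1/2}\pi_n(a)\On_0\|^2=\Tr\rn_0\pi_n(aa^*)\to\|\Lambda_0^{1/2}\pi(a)\Omega_0\|^2$. Lemma \ref{lem:trig}, with $Y_n=\log\Lambda_{n,0}$ and $g(y)=e^{y/2}$, gives
\[
\ip{\On_0\pi_n(a)}{\pi_n(b)\On_0}\to\ip{\Omega_0\pi(a)}{\pi(b)\Omega_0}.
\]
This is asymptotic $D$-invariance. Next, $\Lambda_{n,h}^{\ii s}\On_0=u^{(n)}_s(h)\On_0$, and $\Lambda_{n,h}^{1/2}\On_0=\On_h$ has norm one. The same lemma, with $Y_n=\log\Lambda_{n,h}$, gives
\[
\ip{\On_h}{\pi_n(a)\On_0}\to\ip{\Omega_h}{\pi(a)\Omega_0}.
\]
Strong convergence follows from Theorem \ref{thm:third} and Remark \ref{rem:general}, with $\vn_h=\On_h$ and $v_h=\Omega_h$.

Conversely, assume strong convergence. The limit is minimal, so Lemma \ref{lem:rigid} applies and $\cM$ is injective. Say that Hilbert--Schmidt operators $v_n$ \emph{tend to} $v\in L^2(\cM)$ if
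\[
\|v_n-\beta_n(x)\On_0\|\to\|v-x\Omega_0\|\qquad(x\in\cM).
\]
By Lemma \ref{lem:rigid}(ii) and (iv), $\beta_n(x)\On_0$ tends to $x\Omega_0$, and $\On_h\beta_n(x)$ tends to $\Omega_hx$. Since $\cM\Omega_0$ is dense, the relation is linear and preserves inner products in the limit.

Say that uniformly bounded operators $C_n$ \emph{follow} $C$ if $C_nv_n$ tends to $Cv$ whenever $v_n$ tends to $v$. It suffices to check this on one sequence for each $v$ in a dense set. The property is preserved by linear combinations, products and uniform limits. By (F4), $(I+\Lambda_{n,h}^{1/2})\beta_n(x)\On_0$ tends to $(I+\Lambda_h^{1/2})x\Omega_0$, and the latter vectors are dense. Hence $(I+\Lambda_{n,h}^{1/2})^{-1}$ follows $(I+\Lambda_h^{1/2})^{-1}$. By the Stone--Weierstrass theorem, $f(\Lambda_{n,h})$ follows $f(\Lambda_h)$ for every $f\in C_0[0,\infty)$.

As $\Lambda_h$ is nonsingular, the vectors $f(\Lambda_h)x\Omega_0$ with $f\in C_c(0,\infty)$ are dense. Checking on them shows that $\Lambda_{n,h}^{\ii t}$ follows $\Lambda_h^{\ii t}$. By (F4), every word in the cocycles $u^{(n)}_t(h)$ then follows the corresponding word in the $u_t(h)$. Taking expectations in $\On_0$ gives weak convergence.
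\end{proof}

\end{document}
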